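\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cen}{\mathfrak{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Sym}{Sym}

\title{$E_2$-ring spectra with polynomial homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

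\begin{document}

\begin{abstract}
We classify the $E_2$-ring spectra with homotopy ring $k[x]$, where $k$ is a perfect field of characteristic $p$ and $|x|$ is even and nonzero. They are in bijection with the complete discrete valuation rings with residue field $k$, and the valuation ring is $\pi_0$ of the center. Each of them comes from an $E_2$ DGA, and only the formal one admits an $E_3$-structure.

The bijection is part of an equivalence of categories in which $k$ may be any perfectoid ring. It also classifies the even periodic $E_2$-fields of characteristic $p$ with perfect $\pi_0$. For polynomial rings on $r$ generators of degree $-2$, the classification is by complete regular local rings of dimension $r$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the classification of ring spectra with a prescribed homotopy ring. Our model is a theorem of Dwyer, Greenlees and Iyengar \cite{DGI}. It says that the differential graded algebras over $\Z$ (DGAs) whose homology is exterior over $\fp$ on a class of degree $-1$ correspond to the complete discrete valuation rings with residue field $\fp$. For classes of lower degree, Koszul duality led them to the problem of classifying DGAs with polynomial homology $\fp[x]$.

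Bay{\i}nd{\i}r \cite{Bay} approached this problem through the underlying ring spectra, following Dugger and Shipley \cite{DS}. He showed that for $|x|=2p-2$ exactly one such DGA has a non-formal $2p-2$ Postnikov section. Bay{\i}nd{\i}r and Land \cite{BL} later found infinitely many DGAs with homology $\fp[x]$ in each positive even degree.

In the presence of an $E_2$-structure, the known results point towards uniqueness. If a DGA with homology $\fp[x]$ is $E_2$ as a ring spectrum, then it is formal as an associative ring spectrum \cite[Theorem 1.3]{Bay}. Bay{\i}nd{\i}r and Moulinos proved that over a field $k$ there is only one $E_2$ $k$-algebra with homotopy ring $k[x]$ for each positive even $|x|$ \cite[Theorem 2.1]{BM}. Horel proved a related intrinsic formality theorem for polynomial algebras on even generators \cite{Horel}.

These theorems do not classify the $E_2$-ring spectra themselves. The first forgets the $E_2$-structure in its conclusion, and the others assume that it is linear over the field. The Hopkins--Mahowald theorem \cite[Theorem 5.1]{AB} provides an $E_2$-map $\fp\to A$ whenever $p=0$ in $\pi_0A$, but this map need not lift to the center $\cen(A)$ of the $E_2$-ring $A$. We show that the center can have characteristic zero, and that its $\pi_0$ is a complete invariant.

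\begin{theorem}\label{thm field}
Let $k$ be a perfect field of characteristic $p$ and let $n\neq0$ be even. Then $A\mapsto\pi_0\cen(A)$ is a bijection between
\begin{enumerate}
\item equivalence classes of $E_2$-ring spectra with homotopy ring $k[x]$, $|x|=n$, and
\item isomorphism classes of complete discrete valuation rings with residue field $k$.
\end{enumerate}
Every such $E_2$-ring spectrum comes from an $E_2$ DGA.
\end{theorem}

The homotopy ring of an $E_2$-ring is graded commutative, so for odd $p$ the degree of $x$ is necessarily even.

\begin{example}
Let $k=\fp$. The formal $E_2$-ring corresponds to the power series ring $\fp[[\varpi]]$. There is one further $E_2$-ring for each isomorphism class of finite totally ramified extensions of $\mathbb{Q}_p$, and there are no others. By \cite[Theorem 1.3]{Bay}, these infinitely many $E_2$-rings all have the same underlying associative ring spectrum.
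\end{example}

The same method determines the maps between these rings, and it applies to all perfectoid rings in the sense of \cite[Section 3]{BMS1}. These include the perfect $\fp$-algebras and rings such as $\mathcal{O}_{\mathbb{C}_p}$.

\begin{definition}
A \textbf{thickening} is a commutative ring $V$ together with an ideal $I$ generated by a nonzerodivisor, such that $V$ is $I$-adically complete. A map $(V,I)\to(V',I')$ is a ring map that carries generators of $I$ to generators of $I'$.
\end{definition}

Let $\mathcal{T}$ be the category of thickenings with $V/I$ perfectoid. Let $\mathcal{P}_n$ be the category of $E_2$-rings $A$ with $\pi_0A$ perfectoid and $\pi_*A\cong(\pi_0A)[x]$, $|x|=n$. Its morphisms are the homotopy classes of $E_2$-maps that carry polynomial generators to polynomial generators. The following is our main theorem.

\begin{theorem}\label{thm main}
For every even $n\neq0$ there is an equivalence of categories
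\[A_n\colon\mathcal{T}\longrightarrow\mathcal{P}_n.\]
The ring $A_n(V,I)$ is an $E_2$ $V$-algebra with homotopy ring $(V/I)[x]$, and the resulting map $V\to\pi_0\cen(A_n(V,I))$ is an isomorphism.
\end{theorem}

\begin{corollary}\label{cor periodic}
Let $n>0$ be even. The homotopy category of $E_2$-rings with homotopy ring $R[x^{\pm1}]$, where $|x|=n$ and $R$ ranges over perfectoid rings, is equivalent to $\mathcal{T}$.
\end{corollary}

Call an $E_2$-ring a field if its homotopy ring is a graded field. The corollary classifies the even $E_2$-fields whose $\pi_0$ is perfect of characteristic $p$: such a field is either discrete or determined by its period and a complete discrete valuation ring. Passing to module categories, one finds infinitely many inequivalent monoidal structures on the stable $\infty$-category of $2$-periodic complexes of $\fp$-vector spaces.

\begin{corollary}\label{cor formal}
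Let $(V,I)\in\mathcal{T}$, $R=V/I$ and $A=A_n(V,I)$. The following are equivalent.
\begin{enumerate}
\item $A$ is formal as an $E_2$-ring.
\item The $E_2$-structure on $A$ extends to an $E_3$-structure.
\item $(V,I)\cong(R[[\varpi]],(\varpi))$.
\end{enumerate}
\end{corollary}

\begin{example}
The $E_\infty$-ring $\THH(\fp)$ has homotopy ring $\fp[x]$ with $|x|=2$. Its group of homotopy classes of $E_2$-automorphisms is therefore $\mathrm{Aut}(\fp[[\varpi]])$, an extension of $\fp^\times$ by the Nottingham group. For a finite totally ramified Galois extension $K/\mathbb{Q}_p$, the corresponding group for the $E_2$-ring attached to $\mathcal{O}_K$ is $\mathrm{Gal}(K/\mathbb{Q}_p)$.
\end{example}

The ramification index can be read off from the Postnikov tower. The last sentence of the next theorem is the $E_2$ counterpart of the uniqueness theorem \cite[Theorem 1.8]{Bay}.

\begin{theorem}\label{thm postnikov}
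In Theorem \ref{thm field}, let $n=2m>0$, let $A$ correspond to $V$, and let $e\leq\infty$ be the valuation of $p$ in $V$. For $N\geq0$, the $E_2$-ring $\tau_{\leq nN}A$ is formal if and only if $N<(m+1)e$. In particular, there is a unique $A$ whose $n(m+1)$ Postnikov section is non-formal, namely the one with $V=W(k)$.
\end{theorem}

For several generators we prove the following.

\begin{theorem}\label{thm several}
Let $k$ be a perfect field of characteristic $p$ and let $r\geq1$. Then $A\mapsto\pi_0\cen(A)$ is a bijection from the equivalence classes of $E_2$-rings with homotopy ring $k[x_1,\dots,x_r]$, $|x_i|=-2$, to the isomorphism classes of complete regular local rings of dimension $r$ with residue field $k$.
\end{theorem}

We outline the proof for $n=2m>0$. The graded center of the formal $E_2$ DGA $\Z[x]$ has homotopy ring $\Z[x,\xi]$ with $|\xi|=-2m-2$. Its degree zero part is polynomial on the single class
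\[y=x^{m+1}\xi^m.\]
The main construction makes $\Z[x]$ an $E_2$-algebra over $\Z[y]$, with $y$ acting through this class up to sign. We then obtain $A_n(V,I)$ by base change along a map $\Z[y]\to V$ that sends $y$ to a generator of $I$. Given an arbitrary $A$ in $\mathcal{P}_n$, we build an equation for $V$ and a map $A\to A_n(V,I)$ at the same time. Each step has one obstruction, and the next coefficient of the equation is chosen to cancel it.

Several ingredients come from earlier work. Centralizers are used in \cite{BL} to prove formality of DGAs. The spherical polynomial rings we use go back to Lurie \cite{Rot}, and their maps to even $E_2$-rings are studied in \cite[Section 3]{ABM}. Lemma \ref{lem perfectoid} is the infinitesimal form of the Hopkins--Mahowald theorem and of its extension to perfectoid rings by Mao \cite{Mao}. Deforming along the Whitehead filtration is a form of Goerss--Hopkins obstruction theory; compare \cite{PV}. In characteristic zero, Kapustin and Rozansky \cite{KR} related monoidal deformations of $2$-periodic derived categories to symplectic geometry. From that point of view, $\Z[x,\xi]$ is the ring of functions on a cotangent bundle.

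\begin{remark}
Our results concern $E_2$-equivalences of ring spectra, so they do not classify DGAs up to quasi-isomorphism. We do not treat imperfect fields, generators of odd degree at $p=2$, or several generators in degrees other than $-2$.
\end{remark}

\textbf{Organization.} Section \ref{sec review} reviews centralizers and fixes our conventions on graded and filtered rings. Section \ref{sec AQ} contains the Andr\'e--Quillen cohomology calculations. In Section \ref{sec functor} we define $A_n$, and in Section \ref{sec lifts} we carry out the obstruction theory. The results above are proved in Section \ref{sec proofs}. The construction of the $\Z[y]$-algebra structure on $\Z[x]$ is postponed to Section \ref{sec model}, which depends only on Sections \ref{sec review} and \ref{sec AQ}.

\textbf{Notation.} We work in $\infty$-categories. An $E_2$-ring is an $E_2$-algebra in spectra, an $E_2$ DGA is an $E_2$-algebra in $\Z$-modules, and $\sph$ is the sphere spectrum. We identify a ring with its Eilenberg--Mac Lane spectrum. An even $E_2$-ring is \textbf{formal} if it is equivalent to its homotopy ring, viewed as a commutative DGA with zero differential. Tensor products are derived, and $p$-complete means derived $p$-complete. We fix an even integer $n\neq0$ and write
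\[n=2m\nu,\qquad m\geq1,\quad\nu=\pm1.\]

\section{Centralizers and Postnikov towers of $E_2$-rings}\label{sec review}

\subsection{Centralizers and derivations}
Let $A$ be an $E_2$-algebra in spectra, in graded spectra, or in modules over an $E_\infty$-algebra in one of these. Its $E_2$-modules are the left modules over an enveloping algebra $U(A)$. If $A$ is $E_\infty$, then $U(A)=A\otimes_{A\otimes A}A$. With $L_A$ the $E_2$-cotangent complex, put
\[\cen(A;M)=\Hom_{U(A)}(A,M),\qquad\Der(A,M)=\Hom_{U(A)}(L_A,M),\qquad\cen(A)=\cen(A;A).\]
These are graded spectra when $A$ and $M$ are graded. A subscript, as in $\cen_\Z$, indicates a base other than $\sph$. We use the following standard facts.

\begin{enumerate}
\item[(a)] For an $E_2$-map $A\to B$, the object $\cen(A;B)$ is an $E_2$-algebra, called the centralizer, and
\[\Map(C,\cen(A;B))\simeq\Map_{A/}(C\otimes A,B)\]
for every $E_2$-algebra $C$. The maps $\cen(A)\to\cen(A;B)\leftarrow\cen(B)$ and $\cen(A;B)\to B$ are $E_2$-maps, and $\cen(A)$ acts on $\cen(A;B)$ by composition \cite[\S5.3.1, in particular 5.3.1.30]{HA}.

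\item[(b)] The center $\cen(A)$ is an $E_3$-algebra. For an $E_\infty$-algebra $Q$, an $E_2$ $Q$-algebra structure on $A$ amounts to an $E_3$-map $Q\to\cen(A)$ \cite[\S5.3.1]{HA}.

\item[(c)] There is a natural cofiber sequence $U(A)\to A\to\Sigma^2L_A$ \cite{Francis}, \cite[7.3.5.1]{HA}. It induces a fiber sequence
\begin{equation}\label{eq fiber}
\Sigma^{-2}\Der(A,M)\to\cen(A;M)\to M.
\end{equation}

\item[(d)] Fix a t-structure compatible with the tensor product. If $A$ is connective, then $U(A)$ is connective with the same $\pi_0$, and the Postnikov tower of $A$ consists of square-zero extensions. Ordinary square-zero extensions of a commutative ring $R$ by a module $N$ are classified by derivations from $R$ to $\Sigma N$. This holds for $E_2$-derivations and also, relative to any discrete base ring, for $E_\infty$-derivations \cite[\S7.4.1]{HA}. We write $\Ex(R,N)$ for the group of such extensions over $\Z$.

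\item[(e)] If $A$ is a possibly graded $E_2$ $Q$-algebra and $t\in\pi_*A$ is homogeneous, then $A[t^{-1}]$ is the initial $E_2$ $Q$-algebra under $A$ in which $t$ is invertible. Indeed, the modules on whose homotopy $t$ is locally nilpotent form a two-sided ideal in the monoidal $\infty$-category of left $A$-modules. The algebra $A[t^{-1}]$ is the endomorphism algebra of the unit in the quotient; see \cite[2.2.1.9, \S4.8.5, \S7.2.3]{HA}.
\end{enumerate}

Recall also that the obstruction to lifting a map out of $A$ through a square-zero extension with fiber $M$ lies in $\pi_{-1}\Der(A,M)$. If it vanishes, the space of lifts is equivalent to $\Omega^\infty\Der(A,M)$. In the graded case one takes the weight zero parts.

\subsection{Graded and filtered rings}
Let $X=(X_w)_{w\in\Z}$ be a graded spectrum. An element of $\pi_iX_w$ has degree $i$, weight $w$ and \textbf{excess} $i-2mw$. We call $X$ \textbf{even} if its homotopy lies in even degrees, \textbf{discrete} if it lies in degree zero, and \textbf{pure} if it lies in excess zero.

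Excess defines a t-structure that is compatible with the tensor product and has convergent Postnikov towers. Its heart is the symmetric monoidal category of graded abelian groups. No signs occur, because the shifts $2mw$ are even. Thus a pure $E_2$-ring is the same thing as a commutative graded ring, and it has a unique $E_\infty$ $\Z$-algebra structure. We write $R[x]$ for the pure ring with $x$ in weight $\nu$, and hence in degree $n$.

There is an $E_2$-monoidal functor from $\Z$ to spectra with $w\mapsto\sph^{2mw}$ \cite{Rot}, \cite[Section 3]{ABM}. Restricting it to $\nu\mathbb{N}$ and extending by zero gives a graded $E_2$-ring
\[P=\sph[x],\qquad P_{\nu i}=\sph^{ni}\quad(i\geq0).\]
It is connective for excess, and $R\otimes P=R[x]$ for every commutative ring $R$. We also write $P$ for the underlying $E_2$-ring $\bigoplus_wP_w$.

\begin{definition}
Let $A$ be an $E_2$-ring with $\pi_*A\cong R[x]$. A \textbf{coordinate} on $A$ is an $E_2$-map $P\to A$ that carries $x$ to a polynomial generator.
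\end{definition}

Filtered spectra are graded modules over an $E_\infty$-ring $\sph[s]$, where $s$ has degree $0$ and weight $-1$. The associated graded is given by base change along $\sph[s]\to\sph$ \cite[Section 3]{Rot}. An $E_2$-ring $A$ gives a filtered $E_2$-ring $\wt A$, its Whitehead filtration, with
\[\wt A_w=\tau_{\geq2mw}A.\]
If $\pi_*A=R[x]$, then $\pi_*\wt A=R[x,s]$ and $\wt A/s=R[x]$.

On filtered spectra that are connective for excess, the colimit is a symmetric monoidal functor with fully faithful right adjoint $A\mapsto\wt A$. It follows that
\begin{equation}\label{eq adjunction}
\begin{gathered}
\Map(A,B)\simeq\Map_{\sph[s]}(\wt A,\wt B),\qquad\Map(P,B)\simeq\Map(P,\wt B),\\
\tau_{\geq0}\cen(P;B)\simeq\tau_{\geq0}\cen(P;\wt B)_0,
\end{gathered}
\end{equation}
where the right hand sides are formed in the graded setting. It also follows that a filtered $E_2$-ring with homotopy ring $R[x,s]$ is the Whitehead filtration of its colimit.

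\section{Andr\'e--Quillen cohomology calculations}\label{sec AQ}

\subsection{Polynomial rings}
Let $B$ be a pure ring and $M$ a pure $B$-module. By \eqref{eq fiber}, the excess $-2$ part of $\pi_*\cen_\Z(B;M)$ is the excess zero part of $\pi_*\Der_\Z(B,M)$. Elements of the latter are sections of pure trivial square-zero extensions of $B$. Hence, naturally in $B$ and $M$,
\begin{equation}\label{eq derivations}
\text{the excess $-2$ part of }\pi_*\cen_\Z(B;M)\text{ is the module of ordinary derivations }B\to M.
\end{equation}

\begin{lemma}\label{lem pure}
For a pure $\Z[x]$-module $M$ there are natural isomorphisms
\[\pi_*\cen(P;M)\cong M[\xi],\qquad\pi_*\Sigma^{-2}\Der(P,M)\cong\xi M[\xi].\]
Here $\xi$ has weight $-\nu$ and degree $-n-2$, and corresponds to $d/dx$ under \eqref{eq derivations}. If $M$ is a pure commutative $\Z[x]$-algebra, the first isomorphism is one of rings.
\end{lemma}

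\begin{proof}
By base change, $\cen(P;M)=\cen_\Z(\Z[x];M)$. The enveloping algebra $U$ of $\Z[x]$ over $\Z$ is its Hochschild homology, so $\pi_*U=\Z[x]\oplus\Z[x]\sigma x$ with $\sigma x$ of weight $\nu$ and excess $1$. By (c), the cotangent complex $L$ of $\Z[x]$ over $\Z$ is pure. It corepresents ordinary derivations on pure modules, so $L=\Z[x]\,dx$.

Define $\xi$ to be the map $\Z[x]\to\Sigma^2L$ of $U$-modules. Its fiber is $U$, so the cofiber of the action of $\xi$ on $\cen(P;M)$ is $M$. Now $\cen(P;M)$ lies in excess at most zero, and $\xi$ has excess $-2$. The long exact sequence shows that the excess zero part of $\pi_*\cen(P;M)$ maps isomorphically to $M$ and that the excess $-1$ part vanishes. It also shows that $\xi$ is an isomorphism from excess $i$ to excess $i-2$ for every $i\leq0$. This gives the first isomorphism, and the second follows from \eqref{eq fiber}. The statement about rings follows from (a).
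\end{proof}

We record for later use that
\begin{equation}\label{eq monomial}
x^a\xi^b\text{ has weight }w=\nu(a-b)\text{ and degree }2mw-2b.
\end{equation}

\begin{lemma}\label{lem coordinate}
Let $A$ be an $E_2$-ring with $\pi_*A=R[x]$. Then $A$ admits a coordinate, and
\[\pi_0\Map(P,A)\cong\lim_j\pi_0\Map(P,\wt A/s^j).\]
\end{lemma}

\begin{proof}
The $\wt A/s^j$ form the Postnikov tower of $\wt A$ for excess. The space $\Map(P,\wt A/s)$ is discrete and contains the map $x\mapsto x$. The layers of the tower are even suspensions of pure modules, so $\Der(P,-)$ is even on them by Lemma \ref{lem pure}. Therefore all obstructions vanish, and every component of every $\Map(P,\wt A/s^j)$ is simply connected. The result follows from \eqref{eq adjunction} and the Milnor sequence.
\end{proof}

\subsection{Perfectoid rings}
A perfectoid ring $R$ is $p$-complete and has the form $W/d$, where $W=W(R^\flat)$ is the ring of Witt vectors of a perfect $\fp$-algebra and $d$ is a nonzerodivisor \cite[Section 3]{BMS1}. Moreover, $\pi_*\THH(R)^\wedge_p=R[\mu]$ with $|\mu|=2$ \cite[Theorem 6.1]{BMS2}. For a perfect field $k$ we have $W=W(k)$ and $d=p$, and the last statement is B\"okstedt periodicity. These are the only properties of perfectoid rings that we use.

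\begin{lemma}\label{lem perfectoid}
Let $R=W/d$ be perfectoid and let $N$ be a discrete $p$-complete $R$-module. Then
\[\Der(R,N)\simeq\Sigma^{-1}N.\]
Every class in $\pi_{-1}\Der(R,N)=\Ex(R,N)$ is the pushout of the extension $W/d^2\to R$ along a unique $R$-linear map $(d)/(d^2)\to N$.
\end{lemma}

\begin{proof}
We have $U(R)=\THH(R)$, and the fiber of $\THH(R)\to R$ is $\Sigma L_R$ by (c). Multiplication by $\mu$ identifies the $p$-completion of this fiber with $\Sigma^2\THH(R)^\wedge_p$. The functor $\Hom_{\THH(R)}(-,N)$ inverts $p$-adic equivalences, which proves the first claim. The second holds because the algebraic cotangent complex of $W$ over $\Z$ vanishes modulo $p$, while that of $R$ over $W$ is $\Sigma(d)/(d^2)$.
\end{proof}

\section{$E_2$ DGAs from thickenings}\label{sec functor}

Let $\Z[y]$ be the discrete graded ring with $y$ in weight $1$. The following proposition is proved in Section \ref{sec model}.

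\begin{proposition}\label{prop model}
There is a graded $E_2$ $\Z[y]$-algebra $\Theta$, with underlying graded $E_2$-ring $\Z[x]$, such that the map $\Z[y]\to\pi_*\cen(P;\Theta)=\Z[x,\xi]$ sends $y$ to $\pm x^{m+\nu}\xi^m$.
\end{proposition}

For a graded $\Z[y]$-module $M$, put
\[\Phi(M)=\Theta\otimes_{\Z[y]}M.\]
This functor is exact. It carries an $E_\infty$ $\Z[y]$-algebra $Q$ to an $E_2$ $Q$-algebra with a map from $P$. Since $\Theta$ is pure, $y$ acts as zero on $\pi_*\Theta$. If $M$ is discrete and $y$ acts injectively on it, the Tor spectral sequence therefore gives
\begin{equation}\label{eq homotopy}
\pi_*\Phi(M)=(M/y)[x].
\end{equation}
The map $P\otimes M\to\Phi(M)$ is adjoint to a natural $\Z[y]$-linear map
\[\kappa\colon M\to\cen(P;\Phi(M)),\]
which is an $E_2$-map when $M$ is an $E_\infty$ $\Z[y]$-algebra.

\begin{lemma}\label{lem kappa}
Suppose that $M$ has a finite filtration whose quotients are weight shifts of modules $N[y]$, with $N$ an abelian group. Then $\cen(P;\Phi(M))$ is even, and $\kappa$ is an isomorphism on $\pi_0$ in every weight.
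\end{lemma}

\begin{proof}
The conclusion is stable under extensions, so let $M=N[y]$. Then $\Phi(M)=N[x]$ is pure, and $\pi_*\cen(P;\Phi(M))=N[x,\xi]$. By \eqref{eq monomial}, the monomials of degree zero are the powers of $x^{m+\nu}\xi^m$. By Proposition \ref{prop model} and naturality in $N$, the element $y$ acts by this monomial up to sign.
\end{proof}

Let $(V,I)$ be a thickening with $R=V/I$. Its Rees algebra is the discrete graded ring $\wt V$ with $\wt V_w=I^{\max(w,0)}$, and we let $s$ be the element $1\in\wt V_{-1}$. A generator $\varpi$ of $I$ gives an element $y\in\wt V_1$, and then
\[\wt V=V[y,s]/(sy-\varpi),\qquad\wt V/s=R[y],\qquad\wt V/y=R[s],\qquad\wt V=\lim_j\wt V/s^j.\]
The next construction removes the dependence of $\Phi(\wt V)$ on $\varpi$.

\begin{construction}\label{con functor}
Let $Q$ be a discrete commutative graded ring such that $Q_1$ is free of rank one over $Q_0$. Form the graded object
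\[(\Theta_Q)_w=\Theta_w\otimes_\Z Q_1^{\otimes w}\qquad(w\in\Z),\]
with tensor powers taken over $Q_0$. The weightwise tensor product is lax symmetric monoidal, so $\Theta_Q$ is an $E_2$-algebra over $\Sym_{Q_0}Q_1$. The $E_2$ $Q$-algebra
\[\Theta_Q\otimes_{\Sym_{Q_0}Q_1}Q\]
is functorial for ring maps that carry generators in weight one to generators. Each generator $y$ of $Q_1$ identifies it with $\Theta\otimes_{\Z[y]}Q$, so we denote it by $\Phi(Q)$ as well. The generator determines a map $f_y\colon P\to\Theta\to\Phi(Q)$, natural in $(Q,y)$. On homotopy groups,
\begin{equation}\label{eq scaling}
f_{uy}(x)=u^\nu f_y(x)\qquad(u\in Q_0^\times).
\end{equation}

We define $A_n(V,I)$ to be the colimit of the filtered $E_2$ $V$-algebra $\Phi(\wt V)$. This is a functor on all thickenings. A generator $\varpi$ of $I$ gives an equivalence $A_n(V,I)\simeq\Theta\otimes_{\Z[y]}V$ with $y\mapsto\varpi$, and a coordinate $f_\varpi$.
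\end{construction}

By \eqref{eq homotopy}, $\pi_*\Phi(\wt V)=R[x,s]$. Hence $\pi_*A_n(V,I)=R[x]$, the Whitehead filtration of $A_n(V,I)$ is $\Phi(\wt V)$, and the $\Phi(\wt V/s^j)$ form the Postnikov tower of $\Phi(\wt V)$ for excess.

\begin{lemma}\label{lem centralizer}
Equip $A_n(V,I)$ with a coordinate $f_\varpi$. Then $V\to\pi_0\cen(P;A_n(V,I))$ is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{lem kappa}, each $\cen(P;\Phi(\wt V/s^j))_0$ is even and $\kappa$ identifies its $\pi_0$ with $V/I^j$. Pass to the limit and use \eqref{eq adjunction}.
\end{proof}

\section{Classification of lifts along the Whitehead filtration}\label{sec lifts}

Throughout this section, $A$ is an $E_2$-ring with $\pi_*A=R[x]$, where $R=W/d$ is perfectoid. We fix a coordinate on $A$, so that $\wt A/s=R\otimes P$ under $P$. We also fix a ring map $\alpha\colon R\to R'$ to a $p$-complete commutative ring.

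\subsection{The obstruction groups}
A \textbf{test algebra} is a graded $E_\infty$ $\Z[y,s]$-algebra $Q$ with a map to $R'[y]$, on which $s$ acts as zero. Let $X(Q)$ be the space of filtered $E_2$-maps $\wt A\to\Phi(Q)$ under $P$ that lift
\[\wt A\to R[x]\xrightarrow{\ \alpha\ }R'[x]=\Phi(R'[y]).\]
Since $\Phi$ is exact, $X$ preserves finite limits of test algebras.

For $j\geq1$, let $M_j=s^jR'[y]$ be the free $R'[y]$-module on a generator of weight $-j$, and let
\[T_j=R'[y]\oplus\Sigma M_j\]
be the trivial square-zero extension. It is an infinite loop object in test algebras, so $X(T_j)$ is an infinite loop space. By (d), a square-zero extension $Q'\to Q$ of discrete test algebras with kernel $M_j$ is classified by a map $\delta\colon Q\to T_j$, and $Q'\simeq Q\times_{T_j}R'[y]$. We obtain a fiber sequence
\begin{equation}\label{eq obstruction}
X(Q')\to X(Q)\xrightarrow{\ \delta_*\ }X(T_j).
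\end{equation}
For a fixed $g\in X(Q)$, the class of $\delta_*g$ in $\pi_0X(T_j)$ is additive in $\delta$, because $X$ preserves products.

Homotopy classes of maps of test algebras $\gamma\colon R[y]\to T_j$ form the group $\Ex(R,(M_j)_0)$. Composing $\Phi(\gamma)$ with $\wt A\to R[x]$ defines a homomorphism
\[\lambda_j\colon\Ex(R,(M_j)_0)\to\pi_0X(T_j).\]

\begin{lemma}\label{lem tangent}
The map $\lambda_j$ is an isomorphism, and the odd homotopy groups of $X(T_j)$ vanish.
\end{lemma}

\begin{proof}
The ring $\sph[s]$ acts on $\Phi(T_j)$ through $\sph$. Filtered maps $\wt A\to\Phi(T_j)$ are therefore graded maps $R\otimes P\to\Phi(T_j)$. By (a), $X(T_j)$ is the space of $E_2$-maps
\[R\to C:=\tau_{\geq0}\cen(P;\Phi(T_j))_0\]
that induce $\alpha$ on $\pi_0$.

We compute $\pi_*C$ from Lemma \ref{lem pure} and \eqref{eq monomial}. The summand $R'[y]$ of $T_j$ contributes $R'$ in degree zero and nothing else. The summand $\Sigma M_j$ contributes at most one copy of $R'$ in each odd degree up to $2mj+1$, and nothing else. By Lemma \ref{lem kappa}, $\kappa$ induces an equivalence of $E_2$-rings
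\[R'\oplus\Sigma(M_j)_0\simeq\tau_{\leq1}C.\]
By Lemma \ref{lem perfectoid}, the space of maps $R\to\tau_{\leq1}C$ inducing $\alpha$ is thus the discrete set $\Ex(R,(M_j)_0)$. The composite of $\lambda_j$ with the projection to this set is the identity.

The remaining layers of the Postnikov tower of $C$ are of the form $\Sigma^{2i+1}R'$ with $i\geq1$. Since $\Der(R,\Sigma^{2i+1}R')\simeq\Sigma^{2i}R'$, each layer is unobstructed and its spaces of lifts are $K(R',2i)$. Both claims follow.
\end{proof}

\subsection{Construction of the thickening}

\begin{proposition}\label{prop existence}
There is a thickening $(V,I)$ with $V/I=R$ and an equivalence of $E_2$-rings $A\simeq A_n(V,I)$.
\end{proposition}

\begin{proof}
Take $R'=R$ and $\alpha=\mathrm{id}$. We inductively choose $a_1,a_2,\ldots\in W$ and compatible points $g_j\in X(Q^j)$, where
\[Q^j=W[y,s]/(h_j,s^j),\qquad h_j=d+\sum_{0<i<j}a_i(sy)^i.\]
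For $j=1$ we have $Q^1=R[y]$, and $X(Q^1)$ is a point.

Suppose that $h_j$ and $g_j$ are given. For $a\in W$, put
\[Q^{j+1}(a)=W[y,s]/(h_j+a(sy)^j,\ s^{j+1}).\]
The sequence $s,\ h_j+a(sy)^j$ is regular because $d$ is a nonzerodivisor. Hence $s$ is a nonzerodivisor modulo $h_j+a(sy)^j$, and $Q^{j+1}(a)$ is a square-zero extension of $Q^j$ by $M_j$. Let $\delta_a\colon Q^j\to T_j$ classify it.

With $J=(h_j,s^j)$, this extension is the pushout of $W[y,s]/J^2$ along the map
\[J/J^2\to M_j,\qquad s^j\mapsto s^j,\quad h_j\mapsto-a(sy)^j.\]
Therefore $\delta_a-\delta_0$ is the composite of $Q^j\to R[y]$ with the class $\gamma_a\in\Ex(R,(M_j)_0)$ given by $d\mapsto-a(sy)^j$. By additivity,
\[(\delta_a)_*g_j=(\delta_0)_*g_j+\lambda_j(\gamma_a)\quad\text{in }\pi_0X(T_j).\]
Since $(M_j)_0=R\cdot(sy)^j$, the $\gamma_a$ exhaust $\Ex(R,(M_j)_0)$ by Lemma \ref{lem perfectoid}. By Lemma \ref{lem tangent}, we may choose $a=a_j$ so that the right hand side vanishes. By \eqref{eq obstruction}, $g_j$ then lifts to a point $g_{j+1}\in X(Q^{j+1})$.

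Now put
\[V=W[[\varpi]]/(h),\qquad h=d+\sum_{i>0}a_i\varpi^i,\qquad I=(\varpi).\]
As before, $\varpi$ is a nonzerodivisor in $V$. Since $h$ acts injectively on each $W[[\varpi]]/\varpi^j$, taking the limit of the resulting short exact sequences shows that $V$ is $I$-adically complete. So $(V,I)$ is a thickening with $V/I=R$ and $\wt V/s^j=Q^j$. The $g_j$ assemble to a filtered $E_2$-map
\[\wt A\to\lim_j\Phi(\wt V/s^j)=\Phi(\wt V).\]
On homotopy rings this is the identity of $R[x,s]$. Its colimit is the required equivalence.
\end{proof}

\subsection{Maps and centers}

\begin{proposition}\label{prop maps}
Let $(V',I')$ be a thickening with $V'/I'=R'$, and let $\varpi'$ generate $I'$. Equip $A'=A_n(V',I')$ with the coordinate $f_{\varpi'}$. Let $Y$ be the space of $E_2$-maps $A\to A'$ under $P$ that induce $\alpha$ on $\pi_0$, and suppose that $Y$ is nonempty.
\begin{enumerate}
\item The space $Y$ is connected and $\pi_2Y=0$.
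\item If $A=A_n(V,I)$ with the coordinate $f_\varpi$, then there is a ring map $\beta\colon V\to V'$ lifting $\alpha$ with $\beta(\varpi)=\varpi'$. Every point of $Y$ is homotopic to $A_n(\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq adjunction}, $Y$ is the limit of the spaces $Y_j=X(\wt{V'}/s^j)$, and $Y_1$ is a point. By \eqref{eq obstruction}, every nonempty fiber of $Y_{j+1}\to Y_j$ is equivalent to $\Omega X(T_j)$. By Lemma \ref{lem tangent}, this space is connected and has homotopy only in odd degrees. Inductively, each $Y_j$ has the same two properties, and the maps $Y_{j+1}\to Y_j$ are surjective on homotopy groups. This proves (1).

For (2), we lift $\wt V\to R[y]\to R'[y]$ to compatible maps of test algebras $\beta_j\colon\wt V\to\wt{V'}/s^j$. Let $\delta$ classify the extension $\wt{V'}/s^{j+1}\to\wt{V'}/s^j$. The obstruction to lifting $\beta_j$ is $\delta\beta_j\colon\wt V\to T_j$. This amounts to a map from $\wt V/s=R[y]$, that is, to a class $\gamma\in\Ex(R,(M_j)_0)$. By construction,
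\[\lambda_j(\gamma)=\delta_*\Phi(\beta_j).\]
The right hand side vanishes, since $Y_j$ is connected and $Y_{j+1}$ is nonempty. So $\gamma=0$ by Lemma \ref{lem tangent}, and $\beta_j$ lifts.

In the limit we obtain a map $\wt V\to\wt{V'}$ of $\Z[y,s]$-algebras. Its weight zero part is the required $\beta$. Then $A_n(\beta)$ is a point of the connected space $Y$.
\end{proof}

\begin{proposition}\label{prop center}
For $(V,I)\in\mathcal{T}$ and $A=A_n(V,I)$ with a coordinate $f_\varpi$, both maps
\[V\to\pi_0\cen(A)\to\pi_0\cen(P;A)\]
are isomorphisms.
\end{proposition}

\begin{proof}
The composite is an isomorphism by Lemma \ref{lem centralizer}, so it suffices to show that the second map is injective. Let $F$ be the fiber of $\Der(A,A)\to\Der(P,A)$. By \eqref{eq fiber}, the fiber of $\cen(A)\to\cen(P;A)$ is $\Sigma^{-2}F$. We show that $\pi_2F=0$.

The space $\Omega^\infty F$ is the fiber over the identity of
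\[\Map_{P/}(A,A\oplus A)\to\Map_{P/}(A,A),\]
where $A\oplus A$ is the trivial square-zero extension. This map has a section, so $\pi_2F$ injects into $\pi_2$ of its source. But $A\oplus A=A_n(V',IV')$ for $V'=V[\epsilon]/\epsilon^2$, and $V'/IV'$ is $p$-complete. So the latter group vanishes by Proposition \ref{prop maps}(1).
\end{proof}

\section{Proof of the classification results}\label{sec proofs}

\subsection{Change of coordinates}
So far all maps have been maps under $P$. The following proposition removes this restriction.

\begin{proposition}\label{prop coordinates}
Let $(V,I)$ be a thickening. Every coordinate $f$ on $A_n(V,I)$ is homotopic to $f_\varpi$ for some generator $\varpi$ of $I$.
\end{proposition}

\begin{proof}
Write $R=V/I$, and put $G(Q)=\Map(P,\Phi(Q))$ for $Q$ as in Construction \ref{con functor}. The space $G(R[y])$ is discrete, because $R[x]$ is pure.

First consider a trivial square-zero extension $R[y]\oplus J$, where $J$ is a weight shift of $R[y]$. The components of $G(R[y]\oplus J)$ over $f_y\in G(R[y])$ form the group $\pi_0\Der(P,\Phi(J))_0$. By \eqref{eq monomial}, the monomials of degree $-2$ in $\xi\Z[x,\xi]$ are the $x\xi\,(x^{m+\nu}\xi^m)^w$ with $w\geq0$. By Lemma \ref{lem pure} and Proposition \ref{prop model}, this group is therefore $J_0\cdot x\xi$.

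For $b\in J_0$, the class of $f_{(1+b)y}$ in this group is $\nu b\cdot x\xi$. By naturality it suffices to check this for $\Z[y]\oplus\epsilon\Z[y]$, with $\epsilon$ of weight zero and $b=\epsilon$. There $\Phi$ gives a pure ring, and the claim follows from \eqref{eq scaling}. We conclude that
\begin{equation}\label{eq first order}
\text{every component of $G(R[y]\oplus J)$ over $f_y$ contains some $f_{(1+b)y}$.}
\end{equation}

We now construct generators $\varpi_j$ of $I$ such that $f\simeq f_{\varpi_j}$ in $G(\wt V/s^j)$ and $\varpi_{j+1}\equiv\varpi_j$ modulo $I^{j+1}$. Units of $R$ lift to units of $V$, so $\varpi_1$ exists by \eqref{eq scaling}. Given $\varpi_j$, let $Q=\wt V/s^{j+1}$ and $J=s^jQ$, and let $y\in Q_1$ be the class of $\varpi_j$. As in Schlessinger's theory \cite{Sch}, we use the ring isomorphism
\[Q\times_{Q/J}Q\cong Q\times_{R[y]}(R[y]\oplus J),\qquad(q,q')\mapsto(q,\ \bar q+(q'-q)).\]
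Both fiber products are taken along surjections, so $G$ carries them to pullbacks of spaces.

The maps $f_y$ and $f$, together with a homotopy between them modulo $J$, define a point of
\[G(Q\times_{Q/J}Q)\simeq G(Q)\times_{G(R[y])}G(R[y]\oplus J).\]
Since $G(R[y])$ is discrete, \eqref{eq first order} shows that this point is homotopic to the map attached to a generator $(y,(1+b)y)$ with $b\in J_0=I^j/I^{j+1}$. Projecting to the second copy of $Q$ gives $f\simeq f_{(1+b)y}$ in $G(Q)$. We lift $b$ to $I^j$ and put $\varpi_{j+1}=(1+b)\varpi_j$.

The $\varpi_j$ converge to a generator $\varpi$, and $f\simeq f_\varpi$ modulo every power of $s$. By Lemma \ref{lem coordinate}, $f\simeq f_\varpi$.
\end{proof}

\subsection{Proof of Theorems \ref{thm main} and \ref{thm field}}
Theorem \ref{thm main} asserts that $A_n\colon\mathcal{T}\to\mathcal{P}_n$ is an equivalence and that $V\cong\pi_0\cen(A_n(V,I))$.

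\begin{proof}[Proof of Theorem \ref{thm main}]
The statement about centers is Proposition \ref{prop center}. The functor is essentially surjective by Lemma \ref{lem coordinate} and Proposition \ref{prop existence}.

Let $A=A_n(V,I)$ and $A'=A_n(V',I')$, and let $g\colon A\to A'$ represent a morphism of $\mathcal{P}_n$. Choose a generator $\varpi$ of $I$. Then $gf_\varpi$ is a coordinate on $A'$, so it is homotopic to some $f_{\varpi'}$ by Proposition \ref{prop coordinates}. Thus $g$ refines to a map under $P$, and $g\simeq A_n(\beta)$ for some $\beta$ by Proposition \ref{prop maps}(2). Hence $A_n$ is full.

For faithfulness, let $g=A_n(\beta)$ and equip $A'$ with the coordinate $gf_\varpi=f_{\beta(\varpi)}$. In the diagram
\[V\cong\pi_0\cen(A)\longrightarrow\pi_0\cen(P;A')\longleftarrow\pi_0\cen(A')\cong V',\]
the second arrow is an isomorphism by Proposition \ref{prop center}. The resulting map $V\to V'$ depends only on the homotopy class of $g$. It equals $\beta$, because $g$ is a map of $E_2$ $V$-algebras when $V$ acts on $A'$ through $\beta$.
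\end{proof}

\begin{proof}[Proof of Theorem \ref{thm field}]
A thickening for which $V/I$ is a field is the same thing as a complete discrete valuation ring with its maximal ideal. Perfect fields of characteristic $p$ are perfectoid, so Theorem \ref{thm main} applies. Every $E_2$ $V$-algebra is an $E_2$ DGA.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor periodic}]
Every map between the periodic rings in question carries generators to generators, since these are the units of degree $n$. By (e), inverting $x$ and taking connective covers are then inverse equivalences between $\mathcal{P}_n$ and the category in the statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor formal}]
The formal ring $R[x]$ is $E_\infty$, so (1) implies (2). If $A$ is $E_3$, its multiplication $A\otimes A\to A$ is an $E_2$-map. By (a), it gives a section of $\cen(A)\to A$. So $V\to R$ has a ring section, and completeness gives (3). Finally, (3) implies (1), because
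\[R[x]=\Theta\otimes_{\Z[y]}R[y]\to\Theta\otimes_{\Z[y]}R[[y]]\]
is an isomorphism on homotopy groups.
\end{proof}

\subsection{Proof of Theorem \ref{thm postnikov}}

\begin{proof}
Let $A=A_n(V,I)$ with a coordinate $f_\varpi$. Put $B=\tau_{\leq nN}A$ and $i=\lfloor N/(m+1)\rfloor$. We compare the towers $\cen(P;\wt A/s^j)_0$ and $\cen(P;\wt B/s^j)_0$. All their layers are even by Lemma \ref{lem pure}. For $A$, the layer belonging to $s^j$ has $\pi_0=k\cdot s^jx^{(m+1)j}\xi^{mj}$. For $B$ it has the same $\pi_0$ if $j\leq i$, and $\pi_0=0$ otherwise. Hence $C=\tau_{\geq0}\cen(P;B)$ is even, and
\[\pi_0C=V/I^{i+1}.\]

If $B$ is formal, it admits an $E_\infty$ $k$-algebra structure, so $p=0$ in $\pi_0C$. Conversely, suppose that $p=0$ in $\pi_0C$. As $k$ is perfect, $\pi_0C\to k$ has a ring section. The homotopy groups of $C$ are killed by $p$, so by Lemma \ref{lem perfectoid} the section lifts through the Postnikov tower to an $E_2$-map $k\to C$. By (a), we obtain an $E_2$-map $k[x]=k\otimes P\to B$, which identifies $B$ with $\tau_{\leq nN}k[x]$.

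Thus $B$ is formal if and only if $i<e$, which means $N<(m+1)e$. For the last statement, $e=1$ holds exactly when $V\cong W(k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm several}}

\begin{proof}
Here $m=1$ and $\nu=-1$. We replace $P$ and $\Theta$ by their $r$-th tensor powers, over $\sph$ and $\Z$ respectively, and read $x$, $\xi$, $y$ and $\varpi$ as $r$-tuples. We first go through the earlier arguments that are needed.

In Lemma \ref{lem pure}, the iterated cofiber of $\xi_1,\dots,\xi_r$ on $\cen(P^{\otimes r};M)$ is $M$. Applying the long exact sequence one variable at a time gives $\pi_*\cen(P^{\otimes r};M)=M[\xi_1,\dots,\xi_r]$. So coordinates exist as in Lemma \ref{lem coordinate}. By \eqref{eq partials} below, $y_i$ maps to $\xi_i$. The degree zero part of $\Z[x,\xi]$ is $\Z[\xi]$, so Lemma \ref{lem kappa} holds. Lemma \ref{lem tangent} follows, with finite free $R'$-modules in place of the copies of $R'$.

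Let $V$ be a complete regular local ring with residue field $k$ and regular system of parameters $\varpi$. The Rees algebra of its maximal ideal is $\wt V=V[y,s]/(sy_i-\varpi_i)$. The sequence $y$ is regular on it, $\wt V/(y)=k[s]$, and $\wt V/s=k[y]$. These are the properties of $\wt V$ used in Lemma \ref{lem centralizer} and Propositions \ref{prop maps} and \ref{prop center}, and they persist on adjoining $\epsilon$ with $\epsilon^2=0$. So
\[A(V,\varpi):=\Theta^{\otimes r}\otimes_{\Z[y]}V\]
has homotopy ring $k[x_1,\dots,x_r]$, and $\pi_0\cen(A(V,\varpi))\cong V$.

In Proposition \ref{prop existence}, we replace $a_j(sy)^j$ by $s^ja_j(y)$, where $a_j\in W(k)[y]$ is homogeneous of weight $j$. The proof then shows that every $E_2$-ring in the theorem is equivalent to $A(V,\varpi)$ for a ring
\[V=W(k)[[\varpi_1,\dots,\varpi_r]]\Big/\Big(p+\sum_{j>0}a_j(\varpi)\Big).\]
Such a ring is regular of dimension $r$, with parameters $\varpi$.

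It remains to show that $A(V,\varpi)$ does not depend on $\varpi$. It is a base change of the $V[y]$-algebra $V\otimes_\Z\Theta^{\otimes r}=V[x]$. The graded center $\cen_V(V[x])$ has homotopy ring $V[x,\xi]$, so the $E_3$-map $V[y]\to\cen_V(V[x])$ is a connective cover. Every automorphism of the pure $V$-algebra $V[x]$ therefore extends to an automorphism of the pair $(V[y],V[x])$. By \eqref{eq derivations}, a linear substitution in the $x_i$ acts on the $y_i=\partial/\partial x_i$ by its inverse transpose. Any two regular systems of parameters differ by an element of $\mathrm{GL}_r(V)$, so they give equivalent base changes.
\end{proof}

\section{Construction of the universal example}\label{sec model}

What remains is Proposition \ref{prop model}. For $n=-2$ the ring $\Z[y]$ is the connective cover of the center, so it acts automatically. We reach the other degrees by writing $x^{-\nu}$ as a product of $m$ classes of degree $-2$.

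In this section we allow weights in $\frac1m\Z$, with the same formula for the excess. The statements \eqref{eq derivations} and Lemma \ref{lem pure} hold in this setting with the same proofs, for a pure polynomial ring on a generator of any weight.

\begin{proof}[Proof of Proposition \ref{prop model}]
All tensor products in this proof are over $\Z$. Let $B=\Z[t]$ be the pure ring with $t$ of degree $-2$ and weight $-1/m$. By Lemma \ref{lem pure},
\[\pi_*\cen_\Z(B)=\Z[t,z],\]
where $z$ has degree $0$ and weight $1/m$ and corresponds to $d/dt$. The connective cover of the $E_3$ $\Z$-algebra $\cen_\Z(B)$, taken with respect to degree, is the discrete commutative ring $\Z[z]$. By (b), $B$ is a graded $E_2$ $\Z[z]$-algebra. By (e), so is $B[t^{-1}]$.

Consider the $E_2$ $\Z[z_1,\dots,z_m]$-algebra
\[D=B[t^{-1}]^{\otimes m},\qquad\pi_*D=\Z[t_1^{\pm1},\dots,t_m^{\pm1}].\]
It has one grading for each factor, and it is pure for the total weight. Restriction to the diagonal, where all $m$ weights agree, is a lax symmetric monoidal functor. The diagonal part of $\Z[z_1,\dots,z_m]$ is $\Z[y]$, where $y=z_1\cdots z_m$ has total weight $1$.

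For $\nu=-1$, let $\Theta$ be the diagonal part of $B^{\otimes m}$. For $\nu=1$, let $\Theta$ be the connective cover, with respect to degree, of the diagonal part of $D$. In both cases we have a map of graded $E_2$ $\Z[y]$-algebras $\Theta\to D$, which on homotopy rings is the inclusion
\[\Z[x]\subset\pi_*D,\qquad x=(t_1\cdots t_m)^{-\nu}.\]
The element $x$ has degree $n$ and weight $\nu$, so $\Theta$ is the pure ring $\Z[x]$.

To compute the image of $y$, we first identify the images of the $z_i$ in $\pi_0\cen_\Z(D)$. They have excess $-2$, so by \eqref{eq derivations} they are derivations $\partial_i$ of $\pi_*D$. Let $B_j\to D$ be the map from the $j$-th copy of $B$. The restriction of $\partial_i$ to $B_j$ is the image of $z_i$ under the map
\[\Z[z_i]\to\cen_\Z(B_j;D)\]
that corresponds by (a) to the action $\Z[z_i]\otimes B_j\to D$. If $i=j$, the action factors through $B_j$, and the restriction is $d/dt_j$. If $i\neq j$, the action factors through $B_i\otimes B_j$. The displayed map then factors through $B_i$, in which $z_i$ is zero. Thus
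\begin{equation}\label{eq partials}
\partial_i=\partial/\partial t_i.
\end{equation}
This calculation is the same for any number of factors, with or without inverting the $t_i$.

By Lemma \ref{lem pure}, $\pi_*\cen_\Z(\Theta;D)=(\pi_*D)[\xi]$ as a ring. By \eqref{eq partials}, the ring map $\cen_\Z(D)\to\cen_\Z(\Theta;D)$ sends $z_i$ to
\[\frac{\partial x}{\partial t_i}\,\xi=-\nu\,t_i^{-1}x\,\xi.\]
It therefore sends $y=z_1\cdots z_m$ to
\[(-\nu)^m(t_1\cdots t_m)^{-1}x^m\xi^m=(-\nu)^mx^{m+\nu}\xi^m.\]
Since $\Theta\to D$ is a map of $\Z[y]$-algebras, this is also the image of $y$ under $\cen_\Z(\Theta)\to\cen_\Z(\Theta;D)$. On homotopy rings the last map is the inclusion $\Z[x,\xi]\subset(\pi_*D)[\xi]$. Hence $y$ maps to $(-\nu)^mx^{m+\nu}\xi^m$ in $\pi_*\cen_\Z(\Theta)=\pi_*\cen(P;\Theta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} O.~Antol\'{\i}n-Camarena and T.~Barthel. A simple universal property of Thom ring spectra. \emph{J. Topol.}, 12:56--78, 2019.

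\bibitem{ABM} C.~Ausoni, H.~\"O.~Bay{\i}nd{\i}r and T.~Moulinos. Adjunction of roots, algebraic $K$-theory and chromatic redshift. arXiv:2211.16929.

\bibitem{Bay} H.~\"O.~Bay{\i}nd{\i}r. DGAs with polynomial homology. arXiv:1911.01089.

\bibitem{BL} H.~\"O.~Bay{\i}nd{\i}r and M.~Land. Towards the classification of DGAs with polynomial homology. arXiv:2509.14015.

\bibitem{BM} H.~\"O.~Bay{\i}nd{\i}r and T.~Moulinos. Algebraic $K$-theory of $\THH(\fp)$. arXiv:2009.05827.

\bibitem{BMS1} B.~Bhatt, M.~Morrow and P.~Scholze. Integral $p$-adic Hodge theory. \emph{Publ. Math. IH\'ES}, 128:219--397, 2018.

\bibitem{BMS2} B.~Bhatt, M.~Morrow and P.~Scholze. Topological Hochschild homology and integral $p$-adic Hodge theory. \emph{Publ. Math. IH\'ES}, 129:199--310, 2019.

\bibitem{DS} D.~Dugger and B.~Shipley. Topological equivalences for differential graded algebras. \emph{Adv. Math.}, 212:37--61, 2007.

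\bibitem{DGI} W.~G.~Dwyer, J.~P.~C.~Greenlees and S.~B.~Iyengar. DG algebras with exterior homology. \emph{Bull. Lond. Math. Soc.}, 45:1235--1245, 2013.

\bibitem{Francis} J.~Francis. The tangent complex and Hochschild cohomology of $E_n$-rings. \emph{Compos. Math.}, 149:430--480, 2013.

\bibitem{Horel} G.~Horel. $E_2$-formality via obstruction theory. arXiv:2407.16236.

\bibitem{KR} A.~Kapustin and L.~Rozansky. Three-dimensional topological field theory and symplectic algebraic geometry II. \emph{Commun. Number Theory Phys.}, 4:463--549, 2010.

\bibitem{HA} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem{Rot} J.~Lurie. Rotation invariance in algebraic $K$-theory. Preprint, 2015.

\bibitem{Mao} Z.~Mao. Perfectoid rings as Thom spectra. arXiv:2003.08697.

\bibitem{PV} P.~Pstr\c{a}gowski and P.~VanKoughnett. Abstract Goerss--Hopkins theory. \emph{Adv. Math.}, 395, 2022.

\bibitem{Sch} M.~Schlessinger. Functors of Artin rings. \emph{Trans. Amer. Math. Soc.}, 130:208--222, 1968.

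\end{thebibliography}

\end{document}
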